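\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{Astrophysical search for an ultralight $L_\mu-L_\tau$ gauge boson\\ with the neutrino Fermi sea of neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Standard Model of particle physics can be extended by a gauged $L_\mu-L_\tau$ symmetry without introducing anomalies. The muons of a neutron star source the new field, and binary pulsars constrain its coupling to $g\lesssim\mathcal O(10^{-20})$ if the gauge boson mass is $M_{Z'}\lesssim10^{-19}$~eV. In this paper we show that a single neutron star probes much heavier bosons. The potential of the muons binds a Fermi sea of $\bar\nu_\mu$ and $\nu_\tau$. Thermal electrons evaporate this sea, and for Majorana neutrinos it is refilled through the emission of longitudinal gauge bosons. This cycle cools the star. We derive a lower bound on the energy loss which holds for any filling of the sea. With a published one-zone model and cooling criterion, and with $|m_{\mu\mu}|,|m_{\tau\tau}|\geq0.01$~eV, we obtain $g\lesssim2\times10^{-20}$ near $M_{Z'}=10^{-12}$~eV and $g\lesssim M_{Z'}/(1.6~{\rm GeV})$ well above $10^{-11}$~eV. For a symmetry broken by a Higgs field this is, to our knowledge, the strongest bound for $2\times10^{-11}~{\rm eV}\lesssim M_{Z'}\lesssim2\times10^{-4}~{\rm eV}$. It improves the limit from the cosmic microwave background by a factor of about three or more, and it does not depend on cosmology.
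\end{abstract}

\section{Introduction}
The Standard Model (SM) describes the strong and electroweak interactions with high precision, but it leaves the neutrinos massless and contains no dark matter. Many of its extensions include very light bosons with feeble couplings. These are hard to detect in the laboratory, whereas a star can source them coherently or radiate them for a very long time.

The differences of the lepton family numbers are free of anomalies and can be gauged \cite{He}. The force associated with $L_\mu-L_\tau$ is the least constrained, because ordinary matter has no muons. A neutron star (NS), however, contains more than $10^{55}$ of them. Vector radiation from binary pulsars gives $g\leq4.24\times10^{-20}$ for $M_{Z'}\lesssim10^{-19}$~eV \cite{Poddar,PMJ}. Ref.~\cite{DLO} obtained similar limits, together with projections for NS mergers. At higher masses, the emission of $Z'$ by the charged particles in a cooling NS gives $g\lesssim1.5\times10^{-13}$ above $10^{-5}$~eV and $g\lesssim2.5\times10^{-12}$ down to $1.3\times10^{-7}$~eV. That constraint disappears for lighter bosons \cite{Fiorillo}.

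Neutrino masses break $L_\mu-L_\tau$. The longitudinal $Z'$ therefore couples to neutrinos with a strength $m_\nu/f$, where
\begin{equation}
f\equiv M_{Z'}/g .
\end{equation}
This was used in Ref.~\cite{Dror} to constrain $f$. The strongest of these limits comes from the effect of neutrino decay on the Cosmic Microwave Background (CMB). With the revised lifetime limits \cite{Barenboim,Chen} it lies between about $0.06$ and $0.5$~GeV. Collider limits also exist, but only if the theory has no Higgs boson below the TeV scale \cite{EHKT}.

In this paper we find a new cooling mechanism which excludes $f$ up to $1.6$~GeV. It builds on three known ideas. The weak potential of a NS binds a shallow sea of neutrinos \cite{Loeb}. The $L_\mu-L_\tau$ potential binds a deeper one, which Ref.~\cite{Liu} studied for its effect on the composition of the star and for Schwinger pair production at $g\gtrsim10^{-18}$. A matter potential also allows neutrinos to emit a massless Goldstone boson \cite{BV,KTV}. What is new here is that the sea continuously removes heat from the star, and that this loss can be bounded without solving for the state of the sea.

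The paper is organised as follows. Section~\ref{sea} describes the star and its neutrino sea. In Sections~\ref{rad} and \ref{evap} we calculate gauge boson radiation and neutrino evaporation. In Section~\ref{low} we derive a lower bound on their sum, and in Section~\ref{con} we obtain the constraints on $g$. We set $\hbar=c=k_B=1$.

\section{Neutrino Fermi sea of a neutron star in a gauged $L_\mu-L_\tau$ scenario}\label{sea}
We consider
\begin{equation}
\mathcal L\supset-\tfrac14Z'_{\rho\sigma}Z'^{\rho\sigma}+\tfrac12M_{Z'}^2Z'_\rho Z'^\rho-gZ'_\rho J^\rho-\tfrac12\left(m_{\alpha\beta}\nu_\alpha\nu_\beta+{\rm h.c.}\right),
\label{lag}
\end{equation}
where $J^\rho$ is the current with charges $q_{e,\mu,\tau}=0,1,-1$. The scalars that break the symmetry are assumed to be heavier than the temperature and the potential of the star. Lighter scalars can screen the force \cite{Costa}.

The neutrinos are Majorana particles, and we require
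\begin{equation}
|m_{\mu\mu}|,\ |m_{\tau\tau}|\geq0.01~{\rm eV}.
\label{mass}
\end{equation}
This holds for the normal ordering with $m_1\leq0.015$~eV, whatever the Majorana phases. Indeed, for $\alpha=\mu,\tau$ the triangle inequality gives $|m_{\alpha\alpha}|\geq|U_{\alpha3}|^2m_3-(1-|U_{\alpha3}|^2)m_2$, and the oscillation data give $|U_{\alpha3}|^2\geq0.40$ \cite{NuFIT}.

We use the one-zone model of the NS RX~J1605.3+3249 given in Ref.~\cite{Fiorillo}. It has a baryonic mass of $1.8M_\odot$ and a density of $8.5\times10^{14}~{\rm g\,cm^{-3}}$. At the time when its neutrino and photon luminosities are equal, the temperature is $T=8.9$~keV. The electron and muon chemical potential is $\mu_e=200$~MeV. These values give
\begin{equation}
R=10~{\rm km},\qquad n_\mu=\frac{(\mu_e^2-m_\mu^2)^{3/2}}{3\pi^2}=1.65\times10^{23}~{\rm eV^3}.
\end{equation}
In the one-zone description the star is a uniform sphere, gravitational redshift is neglected, and the bound neutrinos are distributed isotropically.

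The potential $V=gZ'_0$ obeys $(-\nabla^2+M_{Z'}^2)V=g^2n_\mu$. With $\xi=M_{Z'}R$, the solution inside the star is
\begin{equation}
V(r)=\frac{n_\mu}{f^2}\left[1-(1+\xi)e^{-\xi}\,\frac{\sinh M_{Z'}r}{M_{Z'}r}\right].
\end{equation}
We assign its volume average to the zone,
\begin{equation}
V=\frac{n_\mu}{f^2}F(\xi),\qquad F(\xi)=1-\frac{3(1+\xi)e^{-\xi}(\xi\cosh\xi-\sinh\xi)}{\xi^3}.
\label{pot}
\end{equation}
Here $F\leq1$, with $F\to1$ for $\xi\gg1$ and $F\to2\xi^2/5$ for $\xi\ll1$. For $f=1.6$~GeV and $\xi\gg1$ we have $V=64$~keV. This is too small to change the muon density. It is much larger than the neutrino masses and the weak potential, which is a few tens of eV.

The species $\bar\nu_\mu$ and $\nu_\tau$ have charge $-1$, so a state of momentum $p$ has energy $p-V$. The levels with $p<V$ have negative energy and are filled in the ground state. They form two Fermi seas. We define
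\begin{equation}
z=\frac VT,\qquad x=\frac{V-p}{T},
\end{equation}
and let $h(x)$ be the fraction of empty levels at depth $x$ in one sea. Many processes affect $h$, including scattering, Urca reactions and flavour conversion at the edge of the star. We use only the fact that $0\leq h\leq1$.

\section{Longitudinal gauge boson radiation from the Fermi sea}\label{rad}
At energies $k\gg M_{Z'}$ the longitudinal $Z'$ is equivalent to a Goldstone boson $\phi$. A local $L_\mu-L_\tau$ rotation moves $\phi$ into the mass term, $m_{\alpha\beta}\to m_{\alpha\beta}e^{i(q_\alpha+q_\beta)\phi/f}$ \cite{Dror}. This rotation leaves the coupling to $V$ unchanged. The diagonal entries then give a Yukawa interaction $\frac12y\,\phi\,\nu_\alpha\nu_\alpha$ with
\begin{equation}
|y|=\frac{2|m_{\alpha\alpha}|}{f},\qquad\alpha=\mu,\tau .
\end{equation}
Plasma corrections to this mode are of relative order $g^2\mu_e^2/k^2$ and are negligible.

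Two empty levels of the same sea can be filled at once through
\begin{equation}
\text{medium}\to\nu(p_1)+\nu(p_2)+\phi(k),
\label{proc}
\end{equation}
where $\nu$ stands for $\bar\nu_\mu$ or $\nu_\tau$. The conservation laws are $\mathbf p_1+\mathbf p_2+\mathbf k=0$ and $p_1+p_2+k=2V$. These are the kinematics of a particle of mass $2V$ decaying at rest into three massless particles. Hence $k=T(x_1+x_2)$, and the allowed region is $x_1,x_2\geq0$ with $k\leq V$. The squared amplitude is
\begin{equation}
|\mathcal M|^2=|y|^2\left[(p_1+p_2)^2-|\mathbf p_1+\mathbf p_2|^2\right]=4|y|^2V(V-k).
\end{equation}
The three-body phase space is $dp_1dp_2/(32\pi^3)$, and there is a factor $1/2$ for identical neutrinos. The rate per unit volume is therefore
\begin{equation}
d\mathcal R=\frac{|y|^2V(V-k)}{16\pi^3}\,h(x_1)h(x_2)\,dp_1dp_2 .
\label{rate}
\end{equation}
Weighting this by $k$, we obtain the energy radiated per unit volume and time,
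\begin{equation}
Q_\phi=B\iint_{x_1+x_2<z}dx_1dx_2\;\kappa(x_1+x_2)\,h(x_1)h(x_2),
\label{Qphi}
\end{equation}
where
\begin{equation}
\kappa(s)=s(z-s),\qquad B=\frac{|y|^2zT^5}{16\pi^3}.
\label{B}
\end{equation}

The boson can be reabsorbed before it leaves the star. By Eq.~(\ref{rate}) and crossing, the processes $\phi\nu\nu\to\text{medium}$ and $\phi\to\nu\nu$ have rates of at most $|y|^2V(V\mp k)/(8\pi k)$. The off-diagonal masses add terms of no larger order. For $k<V$ the optical depth across the star is thus bounded by
\begin{equation}
\tau_k=c\,\frac{R\,m_\nu^2V^2}{f^2k},
\label{tau}
\end{equation}
where $m_\nu\simeq0.05$~eV and $c$ is a constant of order one. Balancing emission against absorption and escape in the zone shows that a fraction of at least $1/(1+\tau_k)$ escapes. At $f=1.6$~GeV we have $\tau_k\sim10^{-5}\,T/k$, which is negligible. We return to this factor in Section~\ref{con} for larger couplings.

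\section{Neutrino evaporation from the Fermi sea}\label{evap}
A thermal electron can lift a neutrino out of the sea, from momentum $p<V$ to $p'=V+E$ with $E>0$. We keep only the axial coupling of the electrons, $c_A=-1/2$. Unlike the vector coupling, it is not screened by the plasma. The vector part adds a positive rate, and the interference is suppressed by $p/\mu_e$. Scattering on muons and nucleons also adds to the rate. Since we drop it, our emission rate does not depend on nucleon pairing.

For $p,p'\ll\mu_e$, an electron with momentum $\mu_e\hat{\mathbf v}$ has the spin-averaged amplitude
\begin{equation}
\overline{|\mathcal M|^2}=32G_F^2c_A^2\mu_e^2\,uu',\qquad u=p-\mathbf p\cdot\hat{\mathbf v},\qquad u'=p'-\mathbf p'\cdot\hat{\mathbf v}.
\end{equation}
Energy conservation gives a factor $2\pi\delta(u'-u)$. The density of electron states is $\mu_e^2/\pi^2$. The integral of the electron Fermi factors over energy is $\omega/(e^{\omega/T}-1)$, where $\omega=p'-p$. Finally, $d^3p'=2\pi p'\,dp'du'$, and the average over $\hat{\mathbf v}$ makes $u$ uniform on $[0,2p]$. The rate per neutrino is then
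\begin{equation}
\frac{d\Gamma}{dp'}=\frac{p'}{4\pi^2}\,\frac{\mu_e^2}{\pi^2}\,\frac{2\pi\omega}{e^{\omega/T}-1}\int_0^{2p}\frac{du}{2p}\,\frac{32G_F^2c_A^2\mu_e^2u^2}{16\,pp'\mu_e^2}
=\frac{G_F^2\mu_e^2}{3\pi^3}\,\frac{p\,\omega}{e^{\omega/T}-1}.
\label{scat}
\end{equation}
This holds for any value of $V/T$.

Not every neutrino with $E>0$ escapes, because its momentum drops from $V+E$ to $E$ outside the star. By angular momentum conservation it escapes if its impact parameter satisfies $b<\zeta R$, where $\zeta=E/(V+E)$. A potential that extends beyond the surface only relaxes this condition. For uniform and isotropic production, $b$ has a distribution proportional to $b\sqrt{R^2-b^2}$. The escape probability is therefore
\begin{equation}
P=1-(1-\zeta^2)^{3/2}\geq\tfrac12\zeta^2(3-\zeta^2),
\end{equation}
where we used $\sqrt{1-\zeta^2}\leq1-\zeta^2/2$. The star is transparent at these energies, so the escaping levels are empty and there is no Pauli blocking.

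We multiply Eq.~(\ref{scat}) by $EP$ and integrate over the sea with the measure $(1-h)\,p^2dp/(2\pi^2)$. With $\varepsilon=E/T$, the energy carried away per unit volume and time is
\begin{equation}
Q_{\rm ev}=A\int_0^zdx\,[1-h(x)]\,(z-x)^3\int_0^\infty d\varepsilon\,\frac{\varepsilon P\,(\varepsilon+x)}{e^{\varepsilon+x}-1},
\end{equation}
where
\begin{equation}
A=\frac{G_F^2\mu_e^2T^7}{6\pi^5}=1.311\times10^{-5}~{\rm eV^5}.
\end{equation}

The inner integral has a simple lower bound. We have $P\geq\varepsilon^2w(\varepsilon)$ with
\begin{equation}
w(\varepsilon)=\frac1{t^2}+\frac z{t^3}-\frac{z^2}{2t^4},\qquad t=z+\varepsilon .
\end{equation}
The function $w$ is convex, since $t^6w''=6t^2+12zt-10z^2>0$ for $t\geq z$. Jensen's inequality then gives
\begin{equation}
\int_0^\infty\varepsilon^4e^{-\varepsilon}w\,d\varepsilon\geq24\,w(5)\equiv j_0,\qquad
\int_0^\infty\varepsilon^3e^{-\varepsilon}w\,d\varepsilon\geq6\,w(4)\equiv j_1 .
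\end{equation}
Using also $1/(e^{\varepsilon+x}-1)\geq e^{-\varepsilon-x}$, we find
\begin{equation}
Q_{\rm ev}\geq A\int_0^zdx\,[1-h(x)]\,a(x),\qquad a(x)=(z-x)^3e^{-x}(j_0+j_1x).
\label{Qev}
\end{equation}

\section{Lower bound on the energy loss of the neutron star}\label{low}
Evaporation alone would drain the sea and stop, and process (\ref{proc}) alone would fill it and stop. The two cannot be small together, since Eq.~(\ref{Qev}) needs filled levels and Eq.~(\ref{Qphi}) needs empty ones. We now make this quantitative.

Let $z>5$. All integrands are non-negative, so we may keep only the levels with $x\leq5/2$. Define
\begin{equation}
H=\int_0^{5/2}h(x)\,dx,\qquad H_0=\min\left(\frac{z-5}2,\frac52\right).
\end{equation}
Since $0\leq h\leq1$, any non-decreasing function $G$ satisfies
\begin{equation}
\int_0^{5/2}h\,G\,dx\geq\int_0^HG\,dx .
\label{bath}
\end{equation}

For $z>5$ we have $j_1<j_0$, so $a(x)$ is decreasing. Taking $G=-a$ in Eq.~(\ref{bath}) gives $Q_{\rm ev}\geq A\int_H^{5/2}a\,dx$.

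Next, on $0\leq s\leq5$ the parabola $\kappa(s)$ is bounded below by $\kappa(\min(s,2H_0))$, which is non-decreasing. We insert this in Eq.~(\ref{Qphi}) and apply Eq.~(\ref{bath}) first to $x_1$ and then to $x_2$. For $H\leq H_0$ the result is
\begin{equation}
Q_\phi\geq B\int_0^H\!\!\int_0^H\kappa(x_1+x_2)\,dx_1dx_2=B\left(zH^3-\tfrac76H^4\right).
\label{Qphilow}
\end{equation}
For $H>H_0$, the same inequality holds with $H$ replaced by $H_0$.

Hence, for $H\leq H_0$, each sea loses energy at a rate of at least
\begin{equation}
\Psi(H)=A\int_H^{5/2}a(x)\,dx+B\left(zH^3-\tfrac76H^4\right).
\label{Psi}
\end{equation}
Both terms are convex on $[0,H_0]$, so $\Psi$ lies above each of its tangents. One evaluation of $\Psi$ and $\Psi'$ therefore bounds the loss for every such $h$. The integral in Eq.~(\ref{Psi}) is elementary.

We apply this to $f=1.6$~GeV and $z=7.2$, which is slightly below the value $n_\mu/(f^2T)=7.24$. Equation~(\ref{mass}) gives $|y|\geq1.25\times10^{-11}$, and so $B\geq1.266\times10^{-4}~{\rm eV^5}$. We have $j_0\geq0.228$, $j_1\geq0.068$ and $H_0=1.1$. With these values $a(1/2)=47.79$ and $\int_{1/2}^{5/2}a\,dx=34.98$, so that
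\begin{equation}
\Psi(1/2)=5.63\times10^{-4}~{\rm eV^5},\qquad\Psi'(1/2)=-1.7\times10^{-5}~{\rm eV^5}.
\end{equation}
It follows that $\Psi\geq5.5\times10^{-4}~{\rm eV^5}$ on $[0,1.1]$. For $H>1.1$, Eq.~(\ref{Qphilow}) alone gives $9.9\times10^{-4}~{\rm eV^5}$. Adding the two seas, the total loss obeys
\begin{equation}
Q\geq1.1\times10^{-3}~{\rm eV^5}=3.5\times10^{14}~{\rm erg\,cm^{-3}\,s^{-1}},
\label{Qtot}
\end{equation}
whatever the state of the seas.

This energy must be supplied by the star. Even a completely empty sea stores only $V^4/(24\pi^2)$ per unit volume, which would be radiated in about a day. By Eq.~(\ref{rate}) it refills on the time scale $8\pi/(|y|^2V)$, which is about half an hour here and shorter for larger couplings. The seas are therefore in a steady state throughout the cooling.

\section{Constraints on ultralight gauge bosons from neutron star cooling}\label{con}
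A new energy loss must not spoil the agreement between the cooling curve and the measured age and luminosity of the star. The criterion of Ref.~\cite{Fiorillo} is that, at $T=8.9$~keV, the new loss should not exceed the standard neutrino luminosity $L_\nu$. In the one-zone model this means $0.3~{\rm erg\,g^{-1}\,s^{-1}}$, or
\begin{equation}
Q\lesssim Q_{\max}=8.05\times10^{-4}~{\rm eV^5}.
\end{equation}
The criterion is conservative. As noted there, the full statistical analysis of Ref.~\cite{FLOV} corresponds to a new loss of only $0.3L_\nu$.

Equation~(\ref{Qtot}) exceeds $1.3\,Q_{\max}$. We keep this margin because the potential also affects the standard neutrino emission. Even if that emission were removed entirely, the net excess would be above $0.3L_\nu$. Table~\ref{tabQ} repeats the calculation for smaller $f$.

\begin{table}[h]
\caption{\label{tabQ} Lower bounds on the energy loss for $M_{Z'}R\gg1$. The tangent to $\Psi$ is taken at the listed $H$, and $B$, $\Psi$, $\Psi'$ are in ${\rm eV^5}$. Reabsorption changes the last row by at most a few per cent and is negligible in the others.}
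\centering
\small
\begin{tabular}{ccccccccc}
\hline
$f$ (GeV) & $z$ & $j_0$ & $j_1$ & $B$ & $H$ & $\Psi$ & $\Psi'$ & $Q/Q_{\max}$\\
\hline
1.6 & 7.2 & 0.228 & 0.068 & $1.266\times10^{-4}$ & 0.5 & $5.63\times10^{-4}$ & $-1.7\times10^{-5}$ & $>1.3$\\
1.0 & 18.5 & 0.064 & 0.017 & $8.33\times10^{-4}$ & 0.3 & $4.13\times10^{-3}$ & $1\times10^{-5}$ & $>10$\\
0.5 & 74 & 0.00576 & 0.00147 & $1.33\times10^{-2}$ & 0.1 & $3.05\times10^{-2}$ & $1.2\times10^{-3}$ & $>70$\\
\hline
\end{tabular}
\end{table}

The first row is enough to exclude larger couplings for any $M_{Z'}$. At fixed $x$, the function $a(x)$ increases with $z$, because $(z-x)^3/(z+\varepsilon)^2$ and $3-\zeta^2$ both do. The kernel of $Q_\phi$, including the escape fraction from Eq.~(\ref{tau}), is proportional to
\begin{equation}
\frac{k\,(1-k/V)}{f^2/V^2+cRm_\nu^2/k},
\end{equation}
which increases with $V$ and with $1/f$. For every $h$, the bound on the loss is therefore at least as large as in the first row whenever $V\geq7.2\,T$ and $f\leq1.6$~GeV. By Eq.~(\ref{pot}) and $F\leq1$, both conditions hold if $f\leq\sqrt F\times1.6$~GeV. We thus obtain
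\begin{equation}
g\lesssim\frac{M_{Z'}}{1.6~{\rm GeV}\,\sqrt{F(M_{Z'}R)}}\simeq
\begin{cases}
2\times10^{-20}, & M_{Z'}\ll2\times10^{-11}~{\rm eV},\\[1mm]
M_{Z'}/(1.6~{\rm GeV}), & M_{Z'}\gg2\times10^{-11}~{\rm eV}.
\end{cases}
\label{main}
\end{equation}

We claim this exclusion only for $f\gtrsim10$~MeV, which requires $M_{Z'}\gtrsim2\times10^{-13}$~eV. For much smaller $f$, Goldstone interactions make the star opaque to the neutrinos themselves, and the one-zone description fails. That region is already excluded by the CMB. Near $f=10$~MeV the muons can be depleted, and $V$ saturates at about $100$~MeV \cite{Fiorillo,Liu}. Equation~(\ref{scat}) then receives corrections of order one, but the loss is several orders of magnitude above $Q_{\max}$.

\begin{table}[h]
\caption{\label{tabg} Upper bounds on $g$. The CMB column uses the strong end of the revised range, $f\gtrsim0.5$~GeV.}
\centering
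\begin{tabular}{cccc}
\hline
$M_{Z'}$ (eV) & NS cooling \cite{Fiorillo} & CMB \cite{Dror,Chen} & This work\\
\hline
$10^{-12}$ & $-$ & $2\times10^{-21}$ & $2.0\times10^{-20}$\\
$10^{-11}$ & $-$ & $2\times10^{-20}$ & $2.4\times10^{-20}$\\
$10^{-10}$ & $-$ & $2\times10^{-19}$ & $7.4\times10^{-20}$\\
$10^{-8}$ & $-$ & $2\times10^{-17}$ & $6.3\times10^{-18}$\\
$10^{-6}$ & $2.5\times10^{-12}$ & $2\times10^{-15}$ & $6.3\times10^{-16}$\\
$10^{-4}$ & $1.5\times10^{-13}$ & $2\times10^{-13}$ & $6.3\times10^{-14}$\\
\hline
\end{tabular}
\end{table}

In Table~\ref{tabg} we compare Eq.~(\ref{main}) with earlier bounds. The CMB limit follows from the decay rate of the heaviest neutrino, $\Gamma\simeq m_3^3/(16\pi f^2)$ \cite{Dror}. Ref.~\cite{Dror} originally used a lifetime above $1.3\times10^9$~s, which would give $f\gtrsim2$~GeV. That lifetime limit rested on a transport rate which was later found to be much too large \cite{Barenboim}. The revised limits range from about $10^6$~s to a few times $10^7$~s, depending on the number of decay channels \cite{Chen} (see also \cite{Full}). Taking $10^6$~s and $6\times10^7$~s gives $f\gtrsim0.06$~GeV and $f\gtrsim0.5$~GeV. A lifetime limit of $7\times10^8$~s would be needed to match Eq.~(\ref{main}).

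Our bound is thus the stronger one for $M_{Z'}\gtrsim2\times10^{-11}$~eV, until direct $Z'$ emission \cite{Fiorillo} takes over at $2\times10^{-4}$~eV. At lower masses, including the pulsar range $M_{Z'}\lesssim10^{-19}$~eV, the CMB limit remains the strongest and we do not improve it. Black hole superradiance also constrains masses just below our range \cite{BLT}.

The collider bound of Ref.~\cite{EHKT} is $f>1.3$~GeV, and twice this value for a mass term with two units of charge. A rough perturbativity estimate there reaches $24$~GeV. These results need the Stueckelberg limit, and in that limit they are stronger than ours. They do not apply when the symmetry is broken at $f\sim1$~GeV by a Higgs field with a charge of order one, whose radial mode is no heavier than about $4\pi f$.

Equation~(\ref{main}) inherits the uncertainties of the one-zone model and of the cooling criterion, and we attach no confidence level to it. The limit on $f$ scales roughly as $\sqrt{n_\mu}$. Table~\ref{tabQ} shows that a tenfold weaker criterion would still give $f\gtrsim1$~GeV. At the CMB limit the star exceeds the criterion by a factor of more than 70.

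\section{Conclusion}
In this paper we have shown that the neutrinos bound by the $L_\mu-L_\tau$ potential of a NS provide a new cooling channel. Electrons evaporate the neutrino sea, and the emission of longitudinal gauge bosons refills it. The sum of the two losses has a lower bound that is independent of the state of the sea. For Majorana neutrinos satisfying Eq.~(\ref{mass}), we obtain $g\lesssim2\times10^{-20}$ near $M_{Z'}=10^{-12}$~eV and $g\lesssim M_{Z'}/(1.6~{\rm GeV})$ at higher masses. Neutron stars therefore test couplings of order $10^{-20}$ up to $10^{-11}$~eV, eight decades above the mass range of the pulsar bound of Refs.~\cite{Poddar,PMJ}. For a symmetry broken by a Higgs field, the new bound is the strongest we know of between $2\times10^{-11}$~eV and $2\times10^{-4}$~eV. Process (\ref{proc}) is absent for Dirac neutrinos, and that case remains open.

\begin{thebibliography}{99}
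\bibitem{He} X.~G.~He, G.~C.~Joshi, H.~Lew and R.~R.~Volkas, Phys. Rev. D {\bf 43} (1991) 22.
\bibitem{Poddar} T.~K.~Poddar, \emph{Astrophysical searches of ultralight particles}, arXiv:2210.06837.
\bibitem{PMJ} T.~K.~Poddar, S.~Mohanty and S.~Jana, Phys. Rev. D {\bf 100} (2019) 123023, arXiv:1908.09732.
\bibitem{DLO} J.~A.~Dror, R.~Laha and T.~Opferkuch, Phys. Rev. D {\bf 102} (2020) 023005, arXiv:1909.12845.
\bibitem{Fiorillo} D.~F.~G.~Fiorillo, A.~Lella, G.~G.~Raffelt, N.~Selimovi\'c and E.~Vitagliano, \emph{Neutron Star Bounds on Muonic Fifth Forces from Picometer to Meter Scales}, arXiv:2605.24094.
\bibitem{Dror} J.~A.~Dror, Phys. Rev. D {\bf 101} (2020) 095013, arXiv:2004.04750.
\bibitem{Barenboim} G.~Barenboim, J.~Z.~Chen, S.~Hannestad, I.~M.~Oldengott, T.~Tram and Y.~Y.~Y.~Wong, \emph{Invisible neutrino decay in precision cosmology}, arXiv:2011.01502.
\bibitem{Chen} J.~Z.~Chen, I.~M.~Oldengott, G.~Pierobon and Y.~Y.~Y.~Wong, \emph{Weaker yet again: mass spectrum-consistent cosmological constraints on the neutrino lifetime}, arXiv:2203.09075.
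\bibitem{EHKT} M.~Ekhterachian, A.~Hook, S.~Kumar and Y.~Tsai, \emph{Bounds on Gauge Bosons Coupled to Non-conserved Currents}, arXiv:2103.13396.
\bibitem{Loeb} A.~Loeb, Phys. Rev. Lett. {\bf 64} (1990) 115.
\bibitem{Liu} Y.~Liu, Z.~Liu, A.~Shkerin, J.~Shu and Y.~Zhao, \emph{New Gauge Forces, Neutron Stars and Schwinger Neutrino Production}, arXiv:2606.20393.
\bibitem{BV} Z.~G.~Berezhiani and M.~I.~Vysotsky, Phys. Lett. B {\bf 199} (1987) 281.
\bibitem{KTV} M.~Kachelriess, R.~Tom\`as and J.~W.~F.~Valle, Phys. Rev. D {\bf 62} (2000) 023004.
\bibitem{Costa} M.~Costa, A.~Shkerin and A.~Thomlinson, \emph{Screening of New Abelian Long-Range Forces}, arXiv:2611.34838.
\bibitem{NuFIT} I.~Esteban et al., JHEP {\bf 12} (2024) 216, arXiv:2410.05380.
\bibitem{FLOV} D.~F.~G.~Fiorillo, A.~Lella, C.~A.~J.~O'Hare and E.~Vitagliano, Phys. Rev. Lett. {\bf 135} (2025) 211003, arXiv:2506.19906.
\bibitem{Full} \emph{Neutrino decay in cosmology: full solution and constraints}, arXiv:2612.22228.
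\bibitem{BLT} M.~Baryakhtar, R.~Lasenby and M.~Teo, Phys. Rev. D {\bf 96} (2017) 035019, arXiv:1704.05081.
\end{thebibliography}

\end{document}
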